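# Exactly gauge-invariant quantum simulation of fermionic U(N) lattice gauge theories with native atomic collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nuclear spin of alkaline-earth-like atoms (AELAs) is a natural color degree of freedom for non-Abelian lattice gauge theories (LGTs). However, the collisions that couple neighboring vertices also exchange color and break Gauss's law. The existing remedy suppresses this violation perturbatively, for $U(2)$ with one rishon per link. Here we remove it. First, we show that a collision of suitable duration is exactly color independent for every $N$ and every filling. A pulsed version of the existing scheme therefore conserves Gauss's law for any number of periods and in any volume. Second, we construct finite pulse sequences that realize the hopping, plaquette and determinant terms of $U(N)$ and $SU(N)$ quantum link models exactly, for any rishon number and any dimension. They use one clock-state atom per unit cell, so lossy collisions between clock-state atoms never occur. Gauss's law and the rishon-number constraint hold with zero violation after every step. Third, we make Gauss's law robust against miscalibrated collisions, exactly for $U(2)$ and up to a factorially small error for larger $N$. All results are analytical and refer to the lossless single-band model.

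## I. Introduction

Quantum link models represent non-Abelian gauge fields by fermions, called rishons, that move between the two ends of a link [1]. Banerjee *et al.* [2] proposed to realize them with AELAs, whose interactions are $SU(N)$ symmetric [3]. Neighboring vertices hold atoms in the ground state $g$ and the clock state $e$, and interact through $g$–$e$ collisions. These collisions contain a strong spin exchange [4], which carries color from one vertex to the next. Surace *et al.* [5] analyzed such a simulator *ab initio* and suppressed this process in part.

The closest work is that of De Paciani *et al.* [6], who protect Gauss's law with a Zeeman shift and superexchange. Their protection is approximate: for their reference parameters, the protecting gap is 6.6 times the gauge-breaking coupling. It is worked out for $U(2)$ with one rishon per link and tested on two vertices, and plaquette terms are perturbatively small. They conclude that $e$–$e$ losses prevent collisional schemes from reaching higher rishon numbers. For that regime they turn to Rydberg states and leave the analysis of gauge protection open.

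Other protection schemes rely on energy penalties [7], noise [8] or dynamical decoupling [9], and are also approximate. The recent hierarchical scheme of Ref. [10] treats $U(1)$, and the cold-atom experiment of Ref. [11] realizes a selected sector of a truncated $SU(2)$ chain. Gauge-invariant gates can be compiled on programmable processors [12–14]. To our knowledge, it has not been shown that native collisions and spatially periodic controls can realize rishon models exactly.

In this work we show that they can. Compared with Ref. [6], we obtain:

- exact conservation of Gauss's law for all $N$ and all rishon numbers, with no Zeeman field and no superexchange;
- exact conservation of the rishon number;
- plaquette terms of arbitrary strength;
- a platform with neither $e$–$e$ collisions nor Rydberg states.

Several tools are borrowed. Separate storage and transport lattices go back to Ref. [15], and rigidly moved ancilla atoms for LGTs to Ref. [12]. Exchange oscillations were observed in Ref. [4], and the permutation algebra of $SU(N)$ collisions was exploited in Ref. [16]. We also use decoupling sequences [17–19], qubitization [20] and quantum signal processing [21]. Interpolation on a finite spectrum appears in Ref. [22].

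Section II fixes the lattice model. Section III derives color-independent collisions and exact gates, and Sec. IV gives short closed forms for the minimal models. Sections V and VI describe two implementations, and Sec. VII concludes.

## II. Lattice formalism

***Rishon formulation—*** We work on a $d$-dimensional hypercubic torus with even side lengths. A vertex $\mathbf r$ has one matter well and $2d$ rishon wells, with fermion operators $\psi^\alpha_{\mathbf r}$ and $c^\alpha_{\mathbf r,\pm\mathbf k}$, where $\alpha=1,\dots,N$. We write $n_w$ for the occupation of well $w$ and $N_{\mathbf r}$ for that of the whole vertex. The link operator is $\mathcal U^{\alpha\beta}_{\mathbf r,\mathbf k}=c^\alpha_{\mathbf r,\mathbf k}c^{\beta\dagger}_{\mathbf r+\mathbf k,-\mathbf k}$. Physical states satisfy

$$
G^a_{\mathbf r}=0,\qquad N_{\mathbf r}\ \text{fixed},\qquad n_{\mathbf r,\mathbf k}+n_{\mathbf r+\mathbf k,-\mathbf k}=\mathcal N, \tag{1}
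$$

where $G^a_{\mathbf r}$ is the total $SU(N)$ spin of the vertex. The last condition is the link constraint. When it holds, the $U(1)$ generator equals $N_{\mathbf r}$ up to a constant, so the second condition is the $U(1)$ Gauss law.

The target Hamiltonian is [1,2]

$$
H=H_{\rm d}-\Big[\kappa\sum_{\mathbf r,\mathbf k}\eta_{\mathbf r,\mathbf k}\,\psi^\dagger_{\mathbf r}\mathcal U_{\mathbf r,\mathbf k}\psi_{\mathbf r+\mathbf k}+J\sum_\square{\rm tr}\,\mathcal U_\square+\gamma\sum_{\mathbf r,\mathbf k}\det\mathcal U_{\mathbf r,\mathbf k}+{\rm h.c.}\Big], \tag{2}
$$

with staggered signs $\eta_{\mathbf r,\mathbf k}$. The part $H_{\rm d}$ is a sum of vertex and link terms that depend only on occupations and have period two. It includes the staggered mass and both electric energies, because a well with $n$ atoms has the Casimir $n(N-n)(N+1)/2N$. We allow $\gamma\ne0$ only for $\mathcal N=N$. This term reduces the gauge group to $SU(N)$, and $N_{\mathbf r}$ is then no longer fixed.

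***Pseudospin form—*** A hopping term follows a path through $L=2$ vertices, and a plaquette term a closed path through $L=4$. At the $j$th vertex the path enters through a well $i_j$ and leaves through a well $o_j$. For hopping, $i_1$ and $o_2$ are the matter wells. Each pair of wells carries a color-singlet pseudospin of length at most $N/2$,

$$
S_j^+=\sum_\alpha i^\dagger_{j\alpha}o_{j\alpha},\qquad S^z_j=\tfrac12\,(n_{i_j}-n_{o_j}).
$$

Contracting the color indices turns the hopping term, and minus the plaquette term, into

$$
h=S_1^+\cdots S_L^++{\rm h.c.} \tag{3}
$$

Let $\Pi$ project onto the link constraints along the path. Define $R=\prod_je^{-i\pi S^y_j/2}$ and $K=\prod_j2S_j^z$. Then

$$
h\,\Pi=\Pi\,RKR^\dagger\,\Pi. \tag{4}
$$

To see this, expand $RKR^\dagger=\prod_j(S_j^++S_j^-)$. The term $\prod_jS_j^{\sigma_j}$, with $\sigma_j=\pm1$, changes the rishon number of the link $(j,j+1)$ by $\sigma_{j+1}-\sigma_j$. Only the two terms with all signs equal survive the projection.

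Hopping and plaquette terms thus have the same structure. Each is a function of occupations, rotated by tunneling within vertices and projected onto the link constraint.

## III. Model and exact gauge protection

We call an operation *color blind* if it is generated by tunneling, energy offsets and on-site Hubbard interactions that are equal for all colors. A color-blind operation within a vertex commutes with $G^a_{\mathbf r}$ and $N_{\mathbf r}$. Gauss's law can therefore fail only where two vertices are coupled.

***Gauge-breaking interactions—*** At zero magnetic field, overlapping $g$ and $e$ wells interact through [3,6]

$$
H_{ge}=w(t)\,(Vn_gn_e-V_{\rm ex}X),\qquad X=\sum_{\alpha\beta}g^\dagger_\alpha g_\beta\,e^\dagger_\beta e_\alpha. \tag{5}
$$

The direct and exchange terms share the overlap factor $w(t)\ge0$. With tunneling switched off, a collision of area $\Theta=\int w\,dt$ acts as

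$$
C=\exp[-i\Theta(Vn_gn_e-V_{\rm ex}X)].
$$

The on-site $g$–$g$ and $e$–$e$ interactions commute with $C$. We call a collision *transparent* if its unitary depends only on $n_g$ and $n_e$.

***Transparent collisions—*** The exchange does not have to be suppressed, because it can be made to cancel.

**Proposition 1.**

(a) For $\Theta=2\pi/|V_{\rm ex}|$, every $N$ and all occupations,

$$
C=e^{-i\varphi n_gn_e},\qquad \varphi=2\pi V/|V_{\rm ex}|. \tag{6}
$$

(b) Let $N=2$, let $Q_0=1$, and let $Q_x,Q_y,Q_z$ be $\pi$ rotations of the $e$ nuclear spins. For every $\Theta$,

$$
\prod_{\mu=0,x,y,z}Q_\mu CQ_\mu^\dagger=e^{-i\varphi n_gn_e},\qquad \varphi=4\Theta\,(V-V_{\rm ex}/2). \tag{7}
$$

The product is also transparent if $C$ is replaced by any $SU(2)$-invariant unitary that conserves $n_g$ and $n_e$.

(c) Let $N\le2I$, where $I$ is the nuclear spin. Let $P_0$ project onto states in which the $g$ atoms carry the $N$ colors and a single $e$ atom occupies a further, spare sublevel. Let $Z=1$ if the $e$ atom is in the spare sublevel and $Z=-1$ otherwise. Apply $Z$ whenever the accumulated area reaches $\Theta\sin^2[j\pi/(2p+2)]$, for $j=1,\dots,p$. For every $\Theta$ there are phases $\varphi(n_g)$ such that the resulting unitary $C_p$ obeys

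$$
\big\|(C_p-e^{-i\varphi(n_g)})P_0\big\|\le\sqrt2\,\epsilon_p,\qquad \epsilon_p=\frac{[N\Theta(|V|+|V_{\rm ex}|)]^{p+1}}{(p+1)!}. \tag{8}
$$

*Proof.* (a) Introduce the orbital pseudospin $T^+=\sum_\alpha e^\dagger_\alpha g_\alpha$, with $T^z=(n_e-n_g)/2$. The anticommutation relations give $T^+T^-=n_e-X$. On a state with quantum numbers $T$ and $T^z$,

$$
X=n_e-(T+T^z)(T-T^z+1).
$$

Both $T\pm T^z$ are integers, so $e^{2\pi iX}=1$ on the entire Fock space.

(b) Let $\mathbf F_g$ and $\mathbf F_e$ be the nuclear spins of the two wells. Each vanishes unless its well is singly occupied. An invariant unitary therefore has the form $\exp[-ia(n_g,n_e)-ib\,\mathbf F_g\cdot\mathbf F_e]$. The three operators $F_g^\nu F_e^\nu$ commute with each other. Each keeps its sign under two of the $Q_\mu$ and changes sign under the other two. The product is thus $e^{-4ia(n_g,n_e)}$. Equation (7) follows from $X=n_gn_e/2+2\,\mathbf F_g\cdot\mathbf F_e$.

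(c) Write $Vn_g-V_{\rm ex}X=A_++A_-$, where $A_+$ commutes and $A_-$ anticommutes with $Z$. Up to a factor $Z^p$, the evolution is generated by $A_+\pm A_-$, with the sign switching at the stated areas. Yang and Liu [19] proved that, for these switching points, the part of the evolution that is odd in $A_-$ vanishes through order $p$ in $\Theta$.

For one $e$ atom, the formula in (a) gives $X\in\{1,-n_g\}$. Hence $\|A_+\pm A_-\|\le N(|V|+|V_{\rm ex}|)$ for $n_g\le N$. The remainder of the Dyson series then bounds the amplitude for leaving the spare sublevel by $\epsilon_p$.

The block $P_0C_pP_0$ commutes with $n_g$ and with $SU(N)$. A well with $n_g$ atoms is an irreducible representation, so by Schur's lemma this block is a number $u(n_g)$, with $1-|u|^2\le\epsilon_p^2$. Take $e^{-i\varphi}$ to be the phase of $u$. The squared norm in Eq. (8) is then at most $\max(2-2|u|)\le2\epsilon_p^2$. ∎

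Part (a) needs a calibrated area but no spin control. Parts (b) and (c) need global spin pulses on the $e$ atoms but no calibration of the total area.

***Gauge-invariant gates—*** We next show that Eq. (4) can be exponentiated without any leakage out of the link constraint. We use two resources, both realized in Sec. VI:

- A *beam splitter* is a pseudospin rotation of a pair of wells.
- A *number gate* is $e^{-if}$, where $f$ is any real function of the occupations of a few wells.

An ancilla qubit is one atom in a double well, so the same resources act on it.

We need the following result of Motlagh and Wiebe [21]. If a polynomial $P$ of degree $D$ satisfies $|P|\le1$ on the unit circle, there are single-qubit unitaries $B_0,\dots,B_D$ with

$$
\langle0|B_D\,\Lambda B_{D-1}\cdots B_1\,\Lambda B_0|0\rangle=P(W),\qquad \Lambda={\rm diag}(1,W), \tag{9}
$$

for every unitary $W$.

**Proposition 2.** Let $h$ be given by Eq. (3), let $\theta$ be real, and set

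$$
k=\max\Big\{\big[\tfrac12(N+1)(N+2)\big]^L,\ \lceil e|\theta|N^L\rceil\Big\}.
$$

A sequence of $O(k)$ beam splitters and number gates acts exactly as $e^{-i\theta h}$ on the range of $\Pi$. It uses two ancillas and returns both to $|0\rangle$.

*Proof.* Since $\|K\|\le N^L$, we can define $\cos\vartheta=K/N^L$. With Pauli operators $\tau$ on the first ancilla, put

$$
A=R\,e^{-i\vartheta\tau^y/2}\,\tau^z\,e^{i\vartheta\tau^y/2}R^\dagger,\qquad \Pi'=\Pi\otimes|0\rangle\langle0|,\qquad W=(2\Pi'-1)A.
$$

The operator $2\Pi'-1$ is a number gate, and $e^{-i\vartheta\tau^y/2}$ is a number gate between two ancilla rotations. So $W$, $W^\dagger$ and $W$ controlled by the second ancilla each cost $O(1)$ gates.

The unitary $A$ is Hermitian, and Eq. (4) gives $\Pi'A\Pi'=h\Pi'/N^L$. For $v$ in the range of $\Pi'$,

$$
\tfrac12(W+W^\dagger)v=\tfrac12(2\Pi'Av-Av+Av)=\frac{h}{N^L}\,v. \tag{10}
$$

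On a product of pseudospin multiplets, $h$ is a matrix of size $\prod_j(2S_j+1)$ that depends only on the lengths $S_j$. Summing over $S_j=0,\frac12,\dots,\frac N2$ shows that $h$ has at most $k$ distinct eigenvalues.

Lemma 1 of Appendix A gives a polynomial $q$ of degree at most $D=4k-1$ with two properties. It satisfies $|q|\le1$ on $[-1,1]$, and $q(x)=e^{-i\theta N^Lx}$ at every eigenvalue $x$ of $h/N^L$ on the range of $\Pi$.

Apply Eq. (9) to $P(z)=z^Dq[(z+z^{-1})/2]$, with the second ancilla as control, and then apply $W^{-D}$. By Eq. (10), the component with this ancilla in $|0\rangle$ is $e^{-i\theta h}v$. It has the same norm as $v$, so there is no other component. ∎

## IV. Minimal models in closed form

Proposition 2 is general but long. For the model of Ref. [6], $U(2)$ with $\mathcal N=1$, much shorter sequences exist and need no ancillas. They hold for all vertex fillings, including the vertices with several singlets that make the model non-Abelian [6].

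***Hopping for $U(2)$—*** At both ends of the link, orient the pseudospin so that $S^+=\sum_\alpha\psi^{\alpha\dagger}c^\alpha$. Let $\nu$ be the number of atoms in the two wells. Let $\xi$ be $S^++S^-$ compressed to rishon occupations 0 and 1. Then $h=\xi_1\xi_2$ on the range of $\Pi$.

Let $R'$ be a beam splitter with $R'S^zR'^\dagger=(S^x+S^y)/\sqrt2$, and define

$$
Y=e^{-i\pi\delta_{n_\psi,0}/4}\;e^{-i\pi(S^x)^2/2}\;R'.
$$

We claim that $\xi=s(\nu)\,YS^zY^\dagger$, with $s(1)=2$, $s(2)=\sqrt2$ and $s=0$ otherwise.

- For $\nu=0,3,4$, the operator $\xi$ vanishes.
- For $\nu=1$, the middle factor of $Y$ is a constant. The first factor turns $(e^{-i\pi/4}S^++{\rm h.c.})/2$ into $S^x=\xi/2$.
- For $\nu=2$, both sides vanish on color triplets. The singlets form a pseudospin 1, on which $\xi=\sqrt2\,|1\rangle\langle0|+{\rm h.c.}$ With $|\pm\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$, one has $S^x+S^y=(|+\rangle-i|-\rangle)\langle0|+{\rm h.c.}$ The middle factor multiplies $|+\rangle$ and $|0\rangle$ by $-i$ and fixes $|-\rangle$, so it maps this operator to $\xi$. The first factor only rephases $|{-1}\rangle$.

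Therefore

$$
e^{-i\theta h}\,\Pi=Y_1Y_2\;e^{-i\theta s(\nu_1)s(\nu_2)S^z_1S^z_2}\;Y_1^\dagger Y_2^\dagger\,\Pi. \tag{11}
$$

The middle factor of $Y$ is a number gate between two beam splitters, one of which merges with $R'$. The exact hopping gate thus takes four beam-splitter layers and five number gates.

***Plaquettes for $\mathcal N=1$ and any $N$—*** We conjugate a number gate by a collective gate, as is common for many-body terms [23]. The operator

$$
\Sigma=R\,(-1)^{\sum_jn_{o_j}}R^\dagger
$$

reverses the sign of each antisymmetric mode $(i_j-o_j)/\sqrt2$. It therefore swaps the two wells at every corner.

Let $P_o$ project onto $n_{o_j}=1$, $n_{i_j}=0$ for all $j$, and let $P_i=\Sigma P_o\Sigma$. These are the only flippable configurations, so $h=\Sigma(P_o+P_i)$ on the range of $\Pi$.

The operator $\zeta=P_o-P_i$ anticommutes with $\Sigma$, which gives $e^{i\pi\Sigma/4}\zeta e^{-i\pi\Sigma/4}=i\Sigma P_o-i\Sigma P_i$. The first term lowers $n_{o_1}$ by one and the second raises it. An energy offset removes the factors $\pm i$, and

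$$
e^{-i\theta h}\,\Pi=Y_\square\,e^{-i\theta\zeta}\,Y_\square^\dagger\,\Pi,\qquad Y_\square=e^{i\pi n_{o_1}/2}\,e^{i\pi\Sigma/4}. \tag{12}
$$

This takes four beam-splitter layers, three number gates and two offsets, for any angle $\theta$.

***Determinant term—*** For $\mathcal N=N$, let $i$ and $o$ be the two wells of one link, and let $P_o$ project onto $n_o=N$, $n_i=0$. Since $\det\mathcal U=N!\prod_\alpha\mathcal U^{\alpha\alpha}$,

$$
\det\mathcal U+{\rm h.c.}=(-1)^NN!\;\Sigma(P_o+P_i).
$$

Equation (12) applies with the offset $e^{i\pi n_o/2N}$. This is the only gate that uses tunneling across a link.

## V. Experimental implementation 1: pulsed collisions between two sublattices

The first implementation keeps the lattice of Refs. [2,5,6], with $g$ and $e$ vertices in a checkerboard pattern. The only change is that the two rishon wells of a link are not permanently overlapped. Each period has two stages:

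1. The wells are kept apart, and the atoms evolve within their vertices.
2. Tunneling is switched off, and the wells collide as in Proposition 1(a), or as in 1(b) if $N=2$.

**Theorem 1.** For every $N$, all fillings, any lattice size and any color-blind evolution within the vertices in stage 1, the evolution over one period commutes with every $G^a_{\mathbf r}$ and $N_{\mathbf r}$.

*Proof.* Stage 1 commutes with these operators. By Proposition 1, stage 2 is a function of occupations, and every occupation commutes with them. ∎

Here the link constraint is enforced only perturbatively, as in Ref. [6], with the phase $\varphi$ in the role of $V$. To see that matter still moves, let $\mathcal N=1$ and let no well be doubly occupied. Let stage 1 have tunneling area $t\tau\ll1$, and let an offset give each matter atom a phase $\chi$ per period.

Eliminating an intermediate state of relative phase $\Phi$ contributes

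$$
-(t\tau)^2\Big[\tfrac12+\frac1{e^{i\Phi}-1}\Big]=\tfrac i2(t\tau)^2\cot\frac\Phi2
$$

to the one-period evolution. The two orders of hopping have $\Phi=\chi$ and $\Phi=\varphi-\chi$. Away from resonances, the second-order hopping angle per period therefore has magnitude

$$
|\theta_{\rm eff}|=\frac{(t\tau)^2}{2}\left|\frac{\sin(\varphi/2)}{\sin(\chi/2)\,\sin[(\varphi-\chi)/2]}\right|. \tag{13}
$$

It is nonzero unless $\varphi$ is a multiple of $2\pi$. The $^{173}$Yb scattering lengths used in Ref. [6] give $\varphi/2\pi\approx1.278$ in Eq. (6). Theorem 1 does not rely on this expansion.

## VI. Experimental implementation 2: a clock-state messenger

The first implementation still suffers from $e$–$e$ losses and perturbative leakage out of the link constraint. The second removes both.

***Setup—*** All matter and rishon atoms are in the state $g$, with on-site interaction $U$. Each cell of $2^d$ vertices also holds two ancilla $g$ atoms and one $e$ atom, the *messenger*.

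The messenger sits in a double well of a movable state-dependent lattice. Its two positions form a qubit with Pauli operators $\sigma$, and only position $|1\rangle$ is brought into contact with $g$ wells. All messengers move together and never meet.

A transparent collision with a well containing $n$ atoms acts on the messenger as ${\rm diag}(1,z_n)$. We assume that $z_0,\dots,z_N$ are separated by angles of at least $\Delta>0$. Equation (6) gives $\Delta\approx0.7$ for $^{173}$Yb with $N=6$. For $N=2$, Eq. (7) allows $\Delta=2\pi/3$.

***Number gates—*** First consider a single well and any real function $f(n)$. Lemma 2 of Appendix A gives a Laurent polynomial $F$ of degree $D\le N(\pi/\Delta+2)$, with $|F|\le1$ on the unit circle and $F(z_n)=e^{-if(n)}$.

Apply Eq. (9) to $z^DF(z)$, using $2D$ collisions. The resulting $2\times2$ unitary has an upper-left entry of modulus one, so it is diagonal. A final phase on $|1\rangle$ makes its determinant $z_n^{2D}$. The sequence therefore equals

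$$
z_n^D\,e^{-if(n)\sigma^z}. \tag{14}
$$

Next consider $\ell$ wells. Label their occupations by $m=\sum_{w=0}^{\ell-1}(N+1)^wn_w$, which takes $M=(N+1)^\ell$ values. One gate (14) per well produces

$$
e^{-i\pi m\sigma^z/M}\propto{\rm diag}(1,e^{2\pi im/M}).
$$

We repeat the construction with this operator as the signal. The nodes are now roots of unity, for which Lemma 2 gives degree $M-1$. The result is $e^{-if(m)\sigma^z}$ for arbitrary $f$, multiplied by the prefactors from Eq. (14). A messenger that starts in $|0\rangle$ returns to $|0\rangle$.

The prefactors are known single-well phases, as are the phases due to $U$. They commute with the whole sequence. One further gate (14) on each well removes them, with $f$ chosen to cancel that gate's own phases too. This is consistent because the duration of a gate (14) can be fixed independently of $f$.

Every number gate on $\ell$ wells is thus exact and needs $O[\ell N(N+1)^\ell/\Delta]$ collisions at fixed $d$. If $f$ depends only on a sum of single-well functions with few integer values, $M$ can be reduced to the range of that sum.

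***Beam splitters—*** For $U=0$, a beam splitter is one tunneling pulse between energy offsets. For $U\ne0$, Appendix B shows that it is exactly a finite sequence of tunneling pulses and number gates.

***Exact simulation—*** We can now state the main result.

**Theorem 2.** Let $N$, $\mathcal N$, $d$ and $U$ be arbitrary, and let transparent collisions with $\Delta>0$ be available.

(a) For every term $h$ of Eq. (2) and every $\theta$, a finite pulse sequence acts exactly as $e^{-i\theta h}$ on physical states. It restores the messenger and the ancillas, and no two $e$ atoms share a well.

(b) A complete Trotter step uses controls of spatial period two, and its length is independent of the lattice size. For fixed $d$ and bounded angles, it consists of ${\rm poly}(N)/\Delta$ collisions per messenger and ${\rm poly}(N)$ beam-splitter layers.

(c) The constraints (1) hold exactly after every step, for every step size $\delta t$, with $N_{\mathbf r}$ omitted if $\gamma\neq0$. At time $T$, local observables differ from those of Eq. (2) by $O[\delta t\,T(1+T)^d]$, uniformly in the volume.

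For $U\neq0$, the cost of synthesizing each beam splitter comes on top of the count in (b).

*Proof.* The terms of $H_{\rm d}$ are number gates. Proposition 2 gives the hopping and plaquette terms, and Sec. IV gives the determinant. This proves (a).

Each number gate involves at most ten wells, including the ancillas. Terms related by a translation in $(2\mathbb Z)^d$ act on disjoint vertices, so the messengers process them in parallel. The number of such classes depends only on $d$, which proves (b).

Each $h$ commutes with the constraints. The state therefore stays physical, and (a) applies to every gate in turn. The Trotter bound is derived in Appendix C. ∎

***Protection of gauge invariance—*** Gauss's law also survives the main control errors.

**Theorem 3.** Let $\gamma=0$. Allow arbitrary color-blind errors in the offsets, in the tunneling pulses within vertices, and in the messenger and ancilla rotations. Allow each composite collision to have an arbitrary total area, provided its pieces have the correct relative areas and its spin pulses are ideal.

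(a) For $N=2$ with the sequence (7), all $G^a_{\mathbf r}$ and $N_{\mathbf r}$ are conserved exactly.

(b) For $N\le2I$ with the sequence of Proposition 1(c), $N_{\mathbf r}$ is conserved exactly. After $s$ Trotter steps from a physical state, a given vertex violates the $SU(N)$ Gauss law with probability at most

$$
2\mathcal M^2\epsilon_p^2,\qquad \mathcal M=O(s^{d+1}). \tag{15}
$$

Here $\mathcal M$ counts the composite collisions in the backward light cone of the vertex and is independent of the volume. The bound $\epsilon_p$ is evaluated at the largest area.

Part (a) holds because every collision remains transparent and all other operations are color blind within a vertex. Part (b) is proved in Appendix C.

In case (b), $\varphi(n)=\Theta Vn+O(\Theta^2)$, so the phases $z_n$ are distinct for small $\Theta$ if $V\neq0$. Since $\epsilon_p$ falls factorially, $p=O(\log s/\log\log s)$ spin pulses per collision keep the violation below any fixed level for $s$ steps.

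***Limitations—*** We have assumed single-band motion, no losses, exactly $SU(N)$-symmetric scattering and no differential Zeeman shift. Control errors can violate the link constraint, which Theorem 3 does not protect.

The sequences of Proposition 2 are not optimized and are far too long for present experiments. For $U\neq0$, we prove that an exact beam splitter exists but do not bound its length. The near-term options are Sec. V and the closed forms of Sec. IV.

Inelastic $g$–$e$ collisions also remain. A collision of phase $\varphi$ loses a pair with probability of order $\varphi\beta_{ge}m_{\rm at}/(4\pi\hbar a)$. Here $\beta_{ge}$ is the loss coefficient, $m_{\rm at}$ the atomic mass and $a$ the scattering length that generates $\varphi$.

For $^{173}$Yb, Eq. (6) and the coefficient quoted in Ref. [6] give about $10^{-2}$. The isotope $^{171}$Yb is much better suited to $U(2)$. It has $a_{eg}^+=240\,a_0$, $a_{eg}^-=389\,a_0$ and $\beta_{ge}\le2.6\times10^{-16}\,{\rm cm^3/s}$ [24], so Eq. (7) with $\varphi=2\pi/3$ gives less than $10^{-5}$. Its ground-state scattering length, $-2.8(3.6)\,a_0$, is also consistent with $U=0$.

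## VII. Summary and outlook

Spin exchange is not a fundamental obstacle to rishon simulators. Its spectrum is integer, so it cancels exactly in a timed collision for all $N$ and all fillings. Losses between clock-state atoms can be avoided as well, since one messenger per cell supplies every required interaction.

Together with Eq. (4), this yields exact gates for all terms of the $U(N)$ and $SU(N)$ quantum link Hamiltonians, including plaquettes of arbitrary strength. In the ideal model, the only remaining error is the Trotter error, and it is gauge invariant.

Two problems remain open. One is to find sequences as short as Eqs. (11) and (12) for higher rishon numbers. The other is to protect the link constraint against control errors as strongly as Gauss's law.

## Appendix A: Bounded interpolation

**Lemma 1.** Let $x_1,\dots,x_k\in[-1,1]$ be distinct, and let $|\tau|\le k/e$. There is a polynomial $q$ of degree at most $4k-1$ with $|q|\le1$ on $[-1,1]$ and $q(x_j)=e^{-i\tau x_j}$.

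*Proof.* Let $q_0$ be the Hermite interpolant of degree at most $2k-1$ that matches $e^{-i\tau x}$ and its first derivative at the nodes. The Hermite–Genocchi remainder formula gives

$$
|e^{-i\tau x}-q_0(x)|\le\rho(x),\qquad \rho(x)=\frac{\tau^{2k}}{(2k)!}\prod_j(x-x_j)^2.
$$

Since $(2k)!\ge(2k/e)^{2k}$, we have $0\le\rho\le(e|\tau|/k)^{2k}\le1$ on $[-1,1]$. Set $q=q_0(1-\rho)$. It has the required values at the nodes, and $|q|\le(1+\rho)(1-\rho)\le1$. ∎

The degree does not depend on the spacing of the nodes. If there are fewer than $k$ eigenvalues in Proposition 2, we add arbitrary nodes.

**Lemma 2.** Let $z_1,\dots,z_M$ lie on the unit circle with angular separations at least $\Delta$, and let $|u_j|=1$. There is a Laurent polynomial $F$ of degree at most $(M-1)(\pi/\Delta+2)$ with $|F|\le1$ on the circle and $F(z_j)=u_j$. For the $M$th roots of unity, degree $M-1$ suffices.

*Proof.* It is enough to find Laurent polynomials $K_j\ge0$ with $\sum_jK_j\le1$ and $K_j(z_i)=\delta_{ij}$. Then $F=\sum_ju_jK_j$ has the stated properties. For roots of unity, take the Fejér kernels $K_j=|M^{-1}\sum_{l=0}^{M-1}(z/z_j)^l|^2$.

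In general, let $b$ be the smallest odd integer with $b\ge\pi/\Delta$. For $i<j$, write $z_j=e^{i(\mu+\delta)}$ and $z_i=e^{i(\mu-\delta)}$, with $\Delta/2\le|\delta|\le\pi/2$. Define

$$
y(t)=\frac{\sin(\pi/2b)}{\sin\delta}\,\sin(t-\mu),\qquad s_{ji}(e^{it})=\frac{1+\sin(b\arcsin y)}2,\qquad s_{ij}=1-s_{ji}.
$$

We have $|y|\le1$. Since $b$ is odd, $s_{ji}$ is a polynomial of degree $b$ in $y$. It takes values in $[0,1]$, equals 1 at $z_j$ and vanishes at $z_i$.

Put $K_j=\prod_{i\ne j}s_{ji}$, so that $K_j(z_i)=\delta_{ij}$. Consider a tournament with independent games in which $j$ beats $i$ with probability $s_{ji}$. Then $K_j$ is the probability that $j$ wins every game. At most one player can do so, and hence $\sum_jK_j\le1$. ∎

## Appendix B: Beam splitters with on-site interactions

On a pair of wells, a tunneling pulse is generated by $H_t=-2tS^x+H_U$, where $H_U$ depends only on occupations. Let $\mathcal S$ be the semigroup generated by all number gates and by $e^{-i\tau H_t}$ with $\tau\ge0$. We show that it contains every pseudospin rotation.

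Let $\mathfrak t$ be the algebra of imaginary functions of the two occupations. Let $\mathfrak g$ be the Lie algebra generated by $\mathfrak t$ and $iH_t$. It contains $iS^z$ and $iS^x$, and hence $iS^y$.

Because $iS^x\in[\mathfrak g,\mathfrak g]$, the subalgebra $\mathfrak t+[\mathfrak g,\mathfrak g]$ contains all generators and equals $\mathfrak g$. The algebra $\mathfrak g$ consists of anti-Hermitian matrices, so $[\mathfrak g,\mathfrak g]$ is semisimple and generates a compact group. The number gates form a torus. The connected group $\mathcal G$ with algebra $\mathfrak g$ is the product of these two groups and is therefore compact.

Forward-time products of flows whose generators generate the Lie algebra fill a set with nonempty interior [25]. So $\mathcal S$ contains an open set $\mathcal O\subset\mathcal G$. Pick $u\in\mathcal O$. By compactness, $u^{-1}$ is a limit of positive powers of $u$, so $u^{-n}\in\mathcal O$ for some $n\ge1$.

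Then $u^n\mathcal O\subset\mathcal S$ is a neighborhood of the identity. Such a neighborhood generates the connected group $\mathcal G$, so $\mathcal S=\mathcal G$. The required sequence depends on $N$, $U/t$ and the rotation, but not on the lattice size.

## Appendix C: Volume-independent error bounds

***Trotter error—*** Write one step as $\mathcal V(s)=\prod_be^{-isH_b}$, evaluated at $s=\delta t$. Each $H_b$ is a sum of local terms with disjoint supports. Differentiation gives

$$
i\,\mathcal V'(s)\,\mathcal V^\dagger(s)=H+\sum_{\mathbf r}E_{\mathbf r}(s),
$$

where $E_{\mathbf r}$ is supported within a fixed distance of $\mathbf r$ and has norm $O(s)$.

Let $O$ be an even local observable, and let $O(t)$ be its evolution under $H$. By Duhamel's formula, the error at time $T$ is at most

$$
\int_0^Tdt\sum_{\mathbf r}\big\|[E_{\mathbf r}(t\bmod\delta t),\,O(T-t)]\big\|.
$$

The Lieb–Robinson bound for lattice fermions [26] limits the sum to $O[\delta t\,(1+T)^d]$, independently of the volume. Integration gives Theorem 2(c).

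***Gauss-law violation—*** Let $P_{\rm bad}$ project onto states in which vertex $\mathbf r$ is not a singlet of the $N$ colors or contains the spare sublevel. Gates outside its backward light cone do not affect $\langle P_{\rm bad}\rangle$, so we delete them. The cone widens by a bounded number of cells per step, which leaves $\mathcal M=O(s^{d+1})$ composite collisions.

Define a reference circuit by replacing each $C_p$ with the transparent gate $e^{-i\varphi(n)}$ of Eq. (8), using the actual area and keeping all other errors. This circuit conserves Gauss's law and leaves every messenger in the spare sublevel.

Now restore the true collisions one at a time, starting from the last. Each restored collision acts on a state of the reference circuit, which lies in the range of $P_0$. By Eq. (8), it changes the final state by at most $\sqrt2\,\epsilon_p$ in norm.

The true and reference states thus differ by at most $\sqrt2\,\mathcal M\epsilon_p$. Since $P_{\rm bad}$ annihilates the reference state, Eq. (15) follows.
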